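\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\nnv}[1]{\mathrm{#1}^-}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Lower Bounds for Substitution Redundancy Proofs\\ Without New Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The systems $\nnv{SPR}$, $\nnv{PR}$ and $\nnv{SR}$ extend resolution by rules
for adding a clause ``without loss of generality''. They allow neither new
variables nor deletion. We prove the first superpolynomial lower bounds for
these systems. The strongest of them, $\nnv{SR}$, needs size $2^{\Omega(m)}$ to
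refute certain systems of $O(m)$ parity constraints of width three in $m$
variables. This remains true if derived clauses may be deleted freely and
initial clauses to a limited extent.

We then construct sets of clauses of polynomial size whose addition to any
formula makes $\nnv{SR}$ no stronger than resolution on that formula. It follows
that $\nnv{SPR}$, $\nnv{PR}$, $\nnv{SR}$ and $\nnv{DRAT}$ form a strict hierarchy
with exponential gaps, and that every monotone proof system simulated by
$\nnv{SR}$ is already simulated by resolution. In particular, $\nnv{SR}$ does not
simulate Frege.
\end{abstract}

\section{Introduction}

A SAT solver which declares a formula unsatisfiable is expected to justify this
with a proof. The standard proof formats accept not only consequences of the
current clauses but also \emph{redundant} clauses, which need not be implied but
can be added without affecting satisfiability. In increasing order of generality,
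the usual tests for redundancy are BC~\cite{Kul99}, RAT~\cite{JHB12}, SPR and
PR~\cite{HKB20}, and SR~\cite{BT21}. If new variables are allowed, each test
gives a system equivalent to extended resolution (ER). Forbidding them gives the
systems $\nnv{BC},\dots,\nnv{SR}$, and variants $\nnv{DBC},\dots,\nnv{DSR}$ in
which clauses may be deleted. These are of interest for proof search, since a
solver using them does not have to invent extension variables.

Buss and Thapen~\cite{BT21} proved that $\nnv{RAT}$ needs exponential size to
refute the bit pigeonhole principle. They found that the next system,
$\nnv{SPR}$, has short refutations of this principle, of the parity principle and
of the Tseitin formulas. They asked whether $\nnv{SPR}$ or $\nnv{SR}$ simulates
Frege and, following a suggestion of Nordstr\"om, whether 3-XOR formulas always
have short refutations. Yolcu and Heule~\cite{YH23} later separated several of
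the weaker systems, and Yolcu~\cite{Yol24} proved an exponential lower bound for
set-blocked clauses, a subsystem of $\nnv{SPR}$. Recently Chi~\cite{Chi26} showed
that all five systems with deletion are equivalent, and that they have short
refutations of 3-XOR formulas. To our knowledge, no superpolynomial lower bound
was known for $\nnv{SPR}$, and no two of $\nnv{SPR}$, $\nnv{PR}$, $\nnv{SR}$ and
$\nnv{DRAT}$ had been separated.

Section~\ref{sec:random} studies random 3-XOR systems in which every variable
occurs many times. Its main result, Lemma~\ref{lem:rigid}, says that they are
rigid. If a substitution maps the equations to local consequences of the system
and a small partial assignment, then it is locally equivalent to the identity.

Section~\ref{sec:lower} deduces a $2^{\Omega(m)}$ lower bound for $\nnv{SR}$ on
3-CNFs with $m$ variables and $O(m)$ clauses (Theorem~\ref{thm:main}). This is
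optimal up to the constant in the exponent. We also get an exponential bound for
uniformly random 3-XOR from logarithmic density up to a small polynomial density.

Section~\ref{sec:guards} extends the bound to a statement about arbitrary
formulas. We construct a \emph{guard} $G$ such that refuting $\Gamma\cup G$ in
$\nnv{SR}$ is, up to a polynomial, as hard as refuting $\Gamma$ in resolution
(Theorem~\ref{thm:guard}). Two variants of the guard work against $\nnv{SPR}$
and $\nnv{PR}$, but can be disabled by one inference of the next stronger kind.
This gives the three new separations in Figure~\ref{fig}. Only the last relation
in that figure remains undecided. We do not prove a lower bound with unrestricted
deletion, and whether $\nnv{DSR}$ simulates ER is still open.

\begin{figure}[ht]
\[
\mathrm{Res}<\nnv{BC}<\nnv{RAT}<\nnv{SPR}\overset{*}{<}\nnv{PR}
\overset{*}{<}\nnv{SR}\overset{*}{<}\nnv{DRAT}\equiv\nnv{DSR}\le\mathrm{ER}
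\]
\caption{Relative strength of the systems. The symbol $<$ stands for a simulation
together with an exponential separation. Separations marked $*$ are new. For the
other relations see \cite{Kul99,KRH18,BT21,YH23,Chi26}.}\label{fig}
\end{figure}

Several ingredients come from earlier work. As in \cite[Section~5]{BT21}, we
satisfy the wide clauses by a random assignment and then show that narrow
redundancy inferences achieve nothing. Our locally consistent assignments are
those of \cite{Gri01,Sch08}, and the closure argument in Lemma~\ref{lem:closure}
is of the kind used in~\cite{AR03}. Separating systems by guarding spare
variables is an idea of Yolcu and Heule~\cite{YH23}. Gurevich and
Shelah~\cite{GS96} built rigid structures from parity constraints, and rigid
formulas were used against resolution with symmetry rules by
Urquhart~\cite{Urq99} and Szeider~\cite{Sze05}. Theorem~\ref{thm:guard} is an
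analogue of Szeider's transfer of resolution lower bounds to resolution with
homomorphisms. The added difficulty here is that an SR witness need not map
clauses to clauses. It only has to preserve them up to unit propagation, using an
assumption and everything derived so far.

\subsection{Preliminaries}

We follow the notation of~\cite{BT21}. A \emph{clause} is a set of literals with
no complementary pair, and $\bot$ is the empty clause. A \emph{substitution}
$\sigma$ maps variables to literals or to the constants $0,1$. Partial
assignments are a special case. We write $\sigma\vDash C$ if $\sigma(C)$ contains
$1$ or a complementary pair. Otherwise $C_{|\sigma}=\sigma(C)\setminus\{0\}$, and
$\Gamma_{|\sigma}$ is the set of these clauses for $C\in\Gamma$. We identify a
partial assignment with a set of unit clauses, and write $\ol C$ for the smallest
assignment falsifying~$C$.

We write $\Gamma\vdash_1\bot$ if unit propagation refutes $\Gamma$, and
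$\Gamma\vdash_1C$ if $\Gamma\cup\ol C\vdash_1\bot$. In that case $C$ has a
resolution derivation from $\Gamma$ (we allow weakening) of length linear in the
number of variables. A partial assignment is \emph{stable} for $\Gamma$ if each
clause of $\Gamma$ is either satisfied or has two unassigned literals. Thus
$\Gamma\cup\mu\nvdash_1\bot$ exactly when $\mu$ extends to a stable assignment.

\begin{fact}[\cite{BT21}]\label{fact:up}
If $\Gamma\vdash_1\bot$, then $\Gamma_{|\sigma}\vdash_1\bot$ for every
substitution $\sigma$.
\end{fact}

\subsection{Inference rules and proof systems}

\begin{defi}[\cite{HKB20,BT21}]
Let $\alpha=\ol C$. The clause $C$ is SR with respect to $\Gamma$, with
\emph{witness} $\tau$, if $\tau$ is a substitution, $\tau\vDash C$, and
$\Gamma_{|\alpha}\vdash_1D$ for every $D\in\Gamma_{|\tau}$. It is PR if moreover
$\tau$ is a partial assignment, SPR if also $\dom(\tau)=\dom(\alpha)$, and RAT if
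also $\tau$ and $\alpha$ differ at just one variable. It is BC if it has a
literal on which all its resolvents with clauses of $\Gamma$ are tautological.
\end{defi}

For lower bounds we use the SR condition in the form
\begin{equation}\label{eq:SR}
\Gamma\cup\ol C\cup\ol{D_{|\tau}}\vdash_1\bot
\qquad\text{for every $D\in\Gamma$ with $\tau\nvDash D$.}
\end{equation}

An $\nnv{SR}$ \emph{refutation} of $\Gamma$ is a sequence
$\Gamma=\Gamma_0,\dots,\Gamma_S$ with $\bot\in\Gamma_S$, in which each step adds
a clause $C$ such that $\Gamma_i\vdash_1C$ or $C$ is SR with respect to
$\Gamma_i$. The clauses and witnesses mention only variables of $\Gamma$. In
$\nnv{DSR}$ a step may also delete a clause. The other systems are defined in the
same way. Here one system \emph{simulates} another if its shortest refutations
are at most polynomially larger, counting the formula as part of the refutation.

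\section{Random parity constraints}\label{sec:random}

Throughout, $\Delta_0\le\Delta\le m^{1/1000}$, where $\Delta_0$ is a sufficiently
large absolute constant. We put $\gamma=\Delta^{-11}$ and $\eta=\Delta^{-1/3}$.
No attempt is made to optimize exponents.

\begin{defi}\label{def:model}
Fix integers $\Delta_1,\dots,\Delta_m$ between $\Delta$ and $4\Delta$. The random
system $H$ has variables $r_1,\dots,r_m$. Each $r_j$ is the \emph{owner} of
$\Delta_j$ equations $r_j+r_k+r_l=b$ over $\mathbb F_2$. Here $(k,l)$ is a
uniformly random pair of distinct indices other than $j$, and $b$ is a random
bit. All choices are independent.
\end{defi}

We identify an equation with the affine form $r_j+r_k+r_l+b$ which it asserts to
be zero, and also with the four clauses expressing it. For $I\subseteq H$, let
$N(I)$ be the set of variables occurring in $I$. A subsystem $H'\subseteq H$ is
\emph{ample} if every variable occurs in at most $\Delta^{1/4}$ equations of
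$H\setminus H'$.

\subsection{Combinatorial properties}

\begin{lem}\label{lem:props}
With probability $1-o(1)$ as $m\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] $|N(I)|\ge1.9|I|$ whenever $|I|\le\gamma m$.
\item[(b)] At most $\sqrt m$ variables occur in sets $I$ with $|I|\in\{2,3\}$ and
$|N(I)|\le2|I|$.
\item[(c)] Every set of $s$ variables meets at most $100\Delta\sqrt{sm}$
equations.
\item[(d)] If $H'$ is ample and $A$ is a set of variables with $\eta m\le|A|<m$,
then some equation of $H'$ has exactly two variables in $A$.
\item[(e)] Every ample subsystem is unsatisfiable.
\item[(f)] Let $\pi$ be a partial map from variables to variables whose fibres
have size at most $m^{1/10}$. There are at most $11m$ equations $e$ such that
$\pi$ maps $N(e)$ onto $N(e')$ for some $e'\in H$ and is not the identity on
$N(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) and (b). There are at most $(\mathrm em/t)^t(4\mathrm e\Delta)^i$ sets $I$ of
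$i$ equations with $t$ distinct owners. Reveal the other $2i$ variables of such a
set one at a time. Each coincides with an owner or an earlier variable with
probability at most $4i/m$. For $\lambda\in\{0,0.1\}$, having
$|N(I)|\le(2-\lambda)i$ requires $t+\lambda i$ coincidences, which has
probability at most $4^i(4i/m)^{t+\lambda i}$. Since
$(4\mathrm ei/t)^t\le\mathrm e^{4i}$, the expected number of $I$ of size $i$ with
$|N(I)|\le(2-\lambda)i$ is at most $(c\Delta(i/m)^\lambda)^i$, for an absolute
constant $c$. For $\lambda=0.1$ the sum over $1\le i\le\gamma m$ is $o(1)$, which
gives~(a). For $\lambda=0$ and $i\le3$ the expectation is $O(\Delta^3)$, and
Markov's inequality gives~(b).

(c) The set owns at most $4\Delta s\le4\Delta\sqrt{sm}$ equations. Each other
equation meets it with probability at most $3s/m$. The probability that
$t=96\Delta\sqrt{sm}$ of them do so is at most
$(12\mathrm e\Delta s/t)^t\le(s/4m)^{t/2}\le(s/4m)^{2s}$. Multiplying by
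$(\mathrm em/s)^s$ and summing over $s$ gives $o(1)$.

(d) Let $U$ be the complement of $A$, with $|U|=s=um$. Take $\Delta s$ equations
owned by variables in $U$, and call one \emph{good} if its other two variables
are in $A$. It suffices to show that more than $\Delta^{1/4}s$ are good.
If $u\le1/64$, each fails to be good with probability at most $2u$. So at least
half fail with probability at most $(8u)^{\Delta s/2}\le u^{\Delta s/4}$, and we
take a union bound over the at most $(\mathrm e/u)^s$ sets $U$ of each size.
If $u>1/64$, each is good with probability at least $\eta^2/2$. By the Chernoff
bound, at least $\Delta^{1/3}s/4$ are good except with probability
$\exp(-\Delta^{1/3}m/1024)\le4^{-m}$.

(e) By the Chernoff and union bounds, every assignment violates at least
$\Delta m/4$ equations. An ample subsystem omits at most $\Delta^{1/4}m$.

(f) If $N(e')=N(e)$, then $e$ contains both $v$ and $\pi(v)$ for some $v$ moved
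by $\pi$. By (a), no three equations share two variables, so there are at most
$2m$ such $e$. Suppose there are more than $9m$ others. The graph joining each of
them to its $e'$ has an orientation of outdegree at most one, so it is
3-colourable. Hence there is a set $J$ of $3m$ of these equations with
$e'\notin J$ for all $e\in J$.

There are at most $(m+1)^m(4\Delta)^{3m}$ choices of $\pi$ and $J$. Fix one, and
reveal the equations outside $J$. For each $e\in J$, at most
$4\Delta m\cdot2m^{1/5}$ choices of its two random variables make $\pi$ map it
onto a revealed equation. So this happens with probability at most $m^{-0.7}$,
independently for each $e\in J$. Finally,
$(m+1)^m(4\Delta)^{3m}m^{-2.1m}=o(1)$.
\end{proof}

From now on $H$ is a system with properties (a)--(f).

\subsection{Consistent assignments}

For $I\subseteq H$ let $e_I$ be the sum of the forms in $I$. We call $e_I$ a
\emph{short sum} if $|I|\le\gamma m$. By (a), a short sum has at least $0.8|I|$
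variables. A partial assignment is \emph{consistent} if it gives the value $0$ to
every short sum all of whose variables it assigns.

\begin{lem}\label{lem:extend}
If $\beta$ is consistent, $\dom(\beta)\subseteq X$ and $|X|\le\gamma m/4$, then
$\beta$ has a consistent extension with domain $X$.
\end{lem}

\begin{proof}
A short sum $e_I$ with variables in $X$ has $|I|\le\gamma m/2$. Hence these sums
form a vector space $L_X$, which does not contain the constant $1$. The
assignment $\beta$ satisfies every member of $L_X$ whose variables lie in
$\dom(\beta)$. By linear algebra it extends to a solution of $L_X$.
\end{proof}

Let $\beta$ be consistent with $|\dom(\beta)|\le\gamma m/5$, and let $\varphi$ be
an affine form in a bounded number of variables. We regard literals and constants
as forms. Say that $\beta$ \emph{forces} the value $c$ for $\varphi$ if every
consistent extension of $\beta$ to $\var(\varphi)$ gives $\varphi$ this value.
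Write $\varphi\equiv_\beta\psi$ if $\beta$ forces $0$ for $\varphi+\psi$. By
Lemma~\ref{lem:extend}, forced values are unique and additive. They are preserved
by consistent extensions, and $e\equiv_\beta0$ for every $e\in H$.

By linear algebra again, $\beta$ forces a value for $\varphi$ exactly when
\begin{equation}\label{eq:forced}
\varphi=e_I+\psi\qquad\text{for a short sum $e_I$ and a form $\psi$ over
$\dom(\beta)$,}
\end{equation}
and the value is then $\beta(\psi)$. So whether a value is forced depends only on
$\dom(\beta)$. For a fixed domain, the value is an affine function of the values
of $\beta$.

\begin{lem}\label{lem:closure}
Let $\beta$ be consistent with domain $K$, where $|K|\le m/\Delta^{300}$.
\begin{enumerate}
\item[(i)] $\beta$ forces values for at most $19|K|$ variables.
\item[(ii)] There is a set $X\supseteq K$ of at most $2m/\Delta^{12}$ variables
with the following property. If $\varphi$ has one or three variables, none in
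$X$, and $\beta$ forces a value for $\varphi$, then $\var(\varphi)=N(e)$ for some
$e\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I^*$ be maximal under inclusion subject to $|I^*|\le\gamma m$ and
$|N(I^*)\setminus K|\le1.8|I^*|$. By (a), $|I^*|\le10|K|$. So
$K_0=K\cup N(I^*)$ has at most $19|K|$ elements. Let $J$ be nonempty and disjoint
from $I^*$, with $|J|\le\gamma m/2$. By maximality,
$|N(J)\setminus K_0|>1.8|J|$. Counting occurrences, more than $0.6|J|$ variables
outside $K_0$ occur exactly once in $J$.

Suppose $\beta$ forces a value for a nonconstant form $\varphi$ with at most
three variables, all outside $K_0$. Take $I$ as in~\eqref{eq:forced} and let
$I'=I\setminus I^*$. Then $I'$ is nonempty and
$|I'|\le(|K|+3)/0.8\le\gamma m/2$. Every variable outside $K_0$ which occurs
exactly once in $I'$ is a variable of $\varphi$. Thus
$0.6|I'|<|\var(\varphi)|$. If $\varphi$ had just one variable, then $I'$ would be
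a single equation. But that equation has at least two variables outside $K_0$, a
contradiction. This proves (i).

For (ii), let $K_{i+1}$ consist of the variables in $K_i$ and those in equations
meeting $K_i$. By (c), $|K_{i+1}|\le\Delta^2\sqrt{|K_i|m}$. Since
$|K_0|\le m/\Delta^{256}$, we get $|K_4|\le m/\Delta^{12}$. Let $X$ be $K_4$
together with the variables described in (b), and suppose $\varphi$ avoids $X$.
We have $|I'|\le4$. Let $J$ be a connected component of $I'$, where equations are
adjacent if they share a variable. Then $J$ contains a variable of $\varphi$, so
it does not meet $K_0$. Hence at most three variables occur exactly once in $J$,
and $|N(J)|\le(3|J|+3)/2$. If $|J|=4$ this contradicts (a). If $|J|\in\{2,3\}$ it
gives $|N(J)|\le2|J|$ and so $N(J)\subseteq X$, also a contradiction. Therefore
$J$ is a single equation, and its three variables are those of $\varphi$.
\end{proof}

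\subsection{Rigidity}

\begin{lem}\label{lem:rigid}
Let $H'$ be ample and let $\beta$ be consistent with
$|\dom(\beta)|\le m/\Delta^{300}$. Let $\sigma$ map each $r_j$ to a constant or a
literal over $r_1,\dots,r_m$. If $\sigma(e)\equiv_\beta0$ for every $e\in H'$,
then $\sigma(r_j)\equiv_\beta r_j$ for every $j$.
\end{lem}

\begin{proof}
Take $X$ from Lemma~\ref{lem:closure}. Enlarge it by every variable which occurs
in $\sigma(r_j)$ for more than $m^{1/10}$ values of $j$. There are at most
$m^{9/10}$ of these, so $|X|\le\gamma m/5$. Let $B$ be the set of $r_j$ such that
$\sigma(r_j)$ is a constant or a literal over $X$.

\emph{Step 1: $|B|<\eta m$.} Extend $\beta$ to a consistent $\beta'$ with domain
$X$. Let $A\supseteq B$ be the set of $r_j$ such that $\beta'$ forces a value for
$\sigma(r_j)$. If two variables of $e\in H'$ are in $A$, then so is the third,
because $\sigma(e)\equiv_{\beta'}0$. So if $|B|\ge\eta m$, then by (d) every
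variable is in $A$. The forced values then satisfy $H'$, contradicting (e).

\emph{Step 2: $\sigma$ fixes many variables.} For $r_j\notin B$ let $\pi(r_j)$ be
the variable of $\sigma(r_j)$. The fibres of $\pi$ have size at most $m^{1/10}$.
Suppose $e\in H'$ avoids $B$. Then $\sigma(e)$ has one or three variables, none
in $X$. By Lemma~\ref{lem:closure}, $\pi$ maps $N(e)$ onto the variables of an
equation. By Step~1 and (c), at most $100\Delta^{5/6}m$ equations meet $B$. So by
(f), $\pi$ is the identity on the variables of at least
\[
\Delta m-\Delta^{1/4}m-100\Delta^{5/6}m-11m\ \ge\ \Delta m/2
\]
equations of $H'$. For such an equation, $\sigma$ cannot negate all three
variables, since then $\sigma(e)=e+1\equiv_\beta1$. So it fixes at least one.

\emph{Step 3.} Let $F$ be the set of $r_j$ with $\sigma(r_j)\equiv_\beta r_j$. By
Step~2, $F$ meets at least $\Delta m/2$ equations, so
$|F|\ge m/40000\ge\eta m$ by (c). If two variables of $e\in H'$ are in $F$, then
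so is the third, because $\sigma(e)\equiv_\beta0\equiv_\beta e$. By (d), every
variable is in $F$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

This section proves the main lower bound. Say that an equation is \emph{missing}
from a set of clauses if one of its four clauses is absent.

\begin{thm}\label{thm:main}
Let $H$ satisfy Lemma~\ref{lem:props}. Consider a $\nnv{DSR}$ refutation of $H$
in which, at every step, each variable occurs in at most $\Delta^{1/4}$ missing
equations. Then the refutation has at least $\exp(m/\Delta^{602})$ steps. In
particular this bound holds for $\nnv{SR}$, $\nnv{PR}$ and $\nnv{SPR}$.
\end{thm}

We need two lemmas. For use in Section~\ref{sec:guards}, we allow clauses to
contain further variables, called \emph{$x$-variables}, besides the
\emph{$r$-variables} $r_1,\dots,r_m$. We write $D^r$ and $D^x$ for the two parts
of a clause $D$.

Let $d=\lfloor m/\Delta^{301}\rfloor$, and let $R$ be a list, possibly empty, of
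at most $d$ many $r$-variables. We build a random consistent assignment $\rho$ by
processing first the variables in $R$, and then $d$ many $r$-variables sampled
uniformly and independently. If the assignment so far forces a value for the
current variable, it gets that value. Otherwise its value is chosen by a fair
coin. A clause is \emph{wide} if it has more than $76d$ many $r$-variables.

\begin{lem}\label{lem:wide}
The probability that $\rho$ fails to satisfy a given wide clause is at most
$\exp(-m/\Delta^{602})$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:closure}, at every stage at most $38d$ variables have forced
values. So each sample is an unforced variable of the clause with probability at
least $38d/m$, and its coin then satisfies the clause with probability $1/2$. The
failure probability is at most $(1-19d/m)^d\le\exp(-m/\Delta^{602})$.
\end{proof}

A \emph{small extension} of $\rho$ is a consistent assignment $\beta\supseteq\rho$
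to at most $200d$ many $r$-variables. Lemmas~\ref{lem:closure}
and~\ref{lem:rigid} apply to these. A clause $D$ is \emph{live} if some
consistent extension of $\rho$ falsifies $D^r$. For a set of clauses $\Sigma$,
let $\Sigma^x=\{D^x: D\in\Sigma\text{ is live}\}$.

\begin{lem}\label{lem:prop}
Suppose $\rho$ satisfies every wide clause of $\Sigma$. Let $\beta$ be a small
extension of $\rho$ and let $E$ be a clause in $x$-variables. If
$\Sigma\cup\beta\cup\ol E\vdash_1\bot$, then $\Sigma^x\vdash_1E$.
\end{lem}

\begin{proof}
Suppose not, and let $\xi\supseteq\ol E$ be an assignment to $x$-variables which
is stable for $\Sigma^x$. Let $\mu$ consist of $\xi$ together with all values of
$r$-variables forced by $\beta$. It is enough to show that $\mu$ is stable for
$\Sigma$.

Suppose $D\in\Sigma$ is not satisfied by $\mu$ and has at most one unassigned
literal. Then $D$ is not wide. If there is an unassigned literal and it is in
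$D^r$, extend $\beta$ consistently so as to falsify it. By
Lemma~\ref{lem:extend} we can extend further to the remaining literals of $D^r$,
and these are all forced to be false. So $D$ is live, and $D^x$ contradicts the
stability of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\Gamma_0,\dots,\Gamma_S$ is a shorter refutation. Take $R$ to be empty.
By Lemma~\ref{lem:wide} we can fix $\rho$ satisfying all wide clauses in the
refutation. We show by induction that no clause of $\Gamma_i$ is live. This is a
contradiction, since $\bot$ is live.

The clauses of $H$ are not live, and deletion steps need no argument. Assume the
claim for $\Gamma_i$. Then $\Gamma_i^x$ is empty, so Lemma~\ref{lem:prop} gives
\begin{equation}\label{eq:noconflict}
\Gamma_i\cup\beta\nvdash_1\bot\qquad\text{for every small extension $\beta$ of
$\rho$.}
\end{equation}
Suppose the next step adds a live clause $C$. As $C$ is not wide, it is falsified
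by a small extension $\beta$ with at most $78d$ variables. By
\eqref{eq:noconflict} we cannot have $\Gamma_i\vdash_1C$. So $C$ is SR, with some
witness $\tau$.

The equations not missing from $\Gamma_i$ form an ample subsystem $H'$. Suppose
$\tau(e)\not\equiv_\beta0$ for some $e\in H'$. Then a consistent extension of
$\beta$ by at most three variables falsifies $D_{|\tau}$ for one of the clauses
$D$ of $e$. Now \eqref{eq:SR} contradicts \eqref{eq:noconflict}. Hence
Lemma~\ref{lem:rigid} applies to $\tau$, and
$\tau(p)\equiv_\beta p\equiv_\beta0$ for every literal $p\in C$. So $\tau(C)$
contains neither $1$ nor a complementary pair, contradicting $\tau\vDash C$.
\end{proof}

The proof also covers the more liberal rule of~\cite{GN21}, in which
$\tau\vDash C$ is replaced by requiring \eqref{eq:SR} for $D=C$ as well. Indeed,
at the end of the proof a small extension of $\rho$ falsifies both $C$ and
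$C_{|\tau}$.

\begin{cor}\label{cor:xor}\leavevmode
\begin{enumerate}
\item[(i)] There are unsatisfiable 3-XOR formulas with $m$ variables and $O(m)$
clauses which require $\nnv{SR}$ refutations of size $2^{\Omega(m)}$.
\item[(ii)] Let $10\ln m\le\Delta\le m^{1/1000}$. With probability $1-o(1)$, a
system of $2\Delta m$ independent, uniformly random 3-XOR equations in $m$
variables is unsatisfiable and requires $\nnv{SR}$ refutations of size
$\exp(m/\Delta^{602})$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $\Delta=\Delta_0$. For (ii), regard each equation as an ordered
triple and condition on the first variables. By the Chernoff bound, with
probability $1-o(1)$ each variable comes first in between $\Delta$ and $4\Delta$
equations. We are then in the situation of Definition~\ref{def:model}.
\end{proof}

Inconsistent linear systems of bounded width have polynomial size $\nnv{DBC}$
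refutations \cite[Corollary~5.5]{Chi26}. So some restriction on deletion is
necessary in Theorem~\ref{thm:main}, and the formulas in (i) separate $\nnv{SR}$
from $\nnv{DRAT}$ as strongly as the number of variables allows.

\section{Relations with resolution}\label{sec:guards}

Adding harmless clauses with spare variables to a formula can make $\nnv{BC}$ as
strong as ER on it \cite[Lemma~2.2]{BT21}. We show that adding other clauses can
make $\nnv{SR}$ as weak as resolution.

\begin{thm}\label{thm:guard}
For every sufficiently large $n$ there are sets of clauses $G_1,G_2,G_3$ of size
$n^{O(1)}$ such that the following hold for every set of clauses $\Gamma$ in
variables among $x_1,\dots,x_n$.
\begin{enumerate}
\item[(i)] Suppose $\Gamma\cup G_1$ has an $\nnv{SPR}$ refutation, or
$\Gamma\cup G_2$ has a $\nnv{PR}$ refutation, or $\Gamma\cup G_3$ has an
$\nnv{SR}$ refutation, with $S\le2^n$ steps. Then $\Gamma$ has a resolution
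refutation with $Sn^{O(1)}$ steps.
\item[(ii)] Suppose $\Gamma$ has an ER refutation with $S$ steps, all of whose
variables are among $x_1,\dots,x_n$. Then $\Gamma\cup G_1$ has a $\nnv{PR}$
refutation, $\Gamma\cup G_2$ has an $\nnv{SR}$ refutation, and $\Gamma\cup G_3$
has a $\nnv{DBC}$ refutation, each with $S+n^{O(1)}$ steps.
\end{enumerate}
\end{thm}

If $\Gamma$ is unsatisfiable then the condition $S\le2^n$ in (i) can be dropped,
since $\Gamma$ always has a resolution refutation with $O(2^n)$ steps.

\subsection{The guards}

Let $\Delta=n^3$, $m=\Delta^{1000}$ and $\ell=10n$, so that $\eta=1/n$. Fix $H$
satisfying Lemma~\ref{lem:props}. By Lemma~\ref{lem:closure}(i) we can choose a
list $R$ of $(4n+1)\ell\le d$ many $r$-variables such that no value for any of
them is forced by a consistent assignment to the earlier ones. Name them
$a_{p,s}$, $b_{p,s}$ and $c_s$, where $p$ ranges over the $2n$ literals of
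$x_1,\dots,x_n$ and $1\le s\le\ell$.

A \emph{gate} $v\leftrightarrow u_1\wedge\dots\wedge u_k$ is the set of clauses
$\ol v\vee u_i$ for $i\le k$, together with
$v\vee\ol{u_1}\vee\dots\vee\ol{u_k}$. Using further variables $g$, $z_{p,s}$ and
$y_s$, define
\begin{align*}
G_1&=H\cup\{\,z_{p,s}\leftrightarrow g\wedge p\wedge a_{p,s}\wedge b_{p,s}
      \ :\ \text{all }p,s\,\},\\
G_2&=G_1\cup\{\,y_s\leftrightarrow\ol g\wedge c_s\ :\ \text{all }s\,\},\\
G_3&=G_1\cup\{g\}.
\end{align*}
The system $H$ stops a witness from changing the $r$-variables. While $g$ is
true, a witness which changes $p$ from false to true must therefore send each
$z_{p,s}$ to the product $a_{p,s}b_{p,s}$, and no literal has that value. The
three guards differ in how hard it is to make $g$ false.

\begin{proof}[Proof of Theorem~\ref{thm:guard}(ii)]
For $G_1$, let $\tau$ set $g$ and every $z_{p,s}$ to $0$. For $G_2$, let $\tau$
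also map each $y_s$ to $c_s$. In both cases $\tau$ satisfies all gates and leaves
$\Gamma\cup H$ unchanged. So the unit clause $\ol g$ is PR in the first case and
SR in the second. We add it, and derive all the unit clauses $\ol{z_{p,s}}$.

Now follow the ER refutation. Add each extension clause by RAT on the literal of
its extension variable. Resolvents with earlier clauses of the same definition
are tautological. Resolvents with guard clauses contain $\ol g$ or some
$\ol{z_{p,s}}$, so they follow by unit propagation.

For $G_3$, delete the guard and add the extension clauses by BC.
\end{proof}

\subsection{Extracting a resolution refutation}

Let $G$ be one of the guards. Let $\rho$ be the random assignment of
Section~\ref{sec:lower}, built from the list $R$ above. The values of $\rho$ on
$R$ are independent fair coins. Define a substitution $\theta$, depending on
$\rho$, by
\[
\theta(g)=1,\qquad\theta(y_s)=0,\qquad
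\theta(z_{p,s})=\begin{cases}p&\text{if }\rho(a_{p,s})=\rho(b_{p,s})=1,\\
0&\text{otherwise.}\end{cases}
\]
It fixes the $r$- and $x$-variables, and only these remain after it is applied.
Every clause of $G\setminus H$ is satisfied by $\theta$ or by $\rho$.

\begin{lem}\label{lem:products}
Fix a literal $p$ and an assignment $\delta$ to at most $80d$ many $r$-variables.
Fix $t_1,\dots,t_\ell$, each of which is a constant, an $r$-literal, or a
possibly negated product $a_{q,s'}b_{q,s'}$ with $q\ne p$. The probability that
$\rho\cup\delta$ is a consistent assignment which, for every $s$, gives or forces
the value $\rho(a_{p,s})\rho(b_{p,s})$ for $t_s$ is at most $(3/4)^\ell$.
\end{lem}

\begin{proof}
Condition on the sampled variables and on all coins except the $2\ell$ coins for
$a_s=a_{p,s}$ and $b_s=b_{p,s}$. The products with $q\ne p$ are now constant. By
the remark after~\eqref{eq:forced}, every value of $\rho$ is an affine function
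of the remaining coins, and so is every value forced by $\rho\cup\delta$. So the
event is either impossible or implies $a_sb_s=L_s$ for all $s$, for some fixed
affine functions $L_s$. The latter has probability
\[
2^{-\ell}\sum_{T\subseteq\{1,\dots,\ell\}}
\mathbb E\,(-1)^{\sum_{s\in T}(a_sb_s+L_s)}
\ \le\ 2^{-\ell}\sum_T2^{-|T|}\ =\ (3/4)^\ell .
\]
Here each expectation factors over the pairs $(a_s,b_s)$, and a pair with
$s\in T$ contributes a factor of absolute value $1/2$.
\end{proof}

Consider a redundancy inference which adds a clause $C$ that is not wide, with
witness $\tau$. We assume it is an SPR inference if $G=G_1$, and a PR inference
if $G=G_2$. Since $\tau\vDash C$, there are $p_1,p_2\in C$ such that either
$p_1=p_2$ and $\tau(p_1)=1$, or $\tau(p_1)$ and $\tau(p_2)$ are complementary.
Let $V$ consist of $g$, $x_1$, the variables of $p_1$ and $p_2$, and the variable
of $p$ whenever one of the last two is some $z_{p,s}$. Let $W$ consist of $V$ and
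the variables occurring in $\tau(V)$. Then $|W|\le12$.

Call $\beta$ \emph{suitable} if it is a consistent extension of $\rho$ which
falsifies $C^r$, and whose domain consists of $\dom(\rho)$, $\var(C^r)$ and the
$r$-variables in $W$. For such a $\beta$, let $\Lambda$ be the set of clauses
$E^x$, where $E\in G_{|\theta\circ\tau}$ and some consistent extension of $\beta$
falsifies $E^r$.

\begin{lem}\label{lem:step}
With probability $1-O(n2^n)(3/4)^\ell$ over $\rho$, the following holds. If
$\theta\nvDash C$ and $\beta$ is suitable, then there is a set $Y$ of at most
$13$ many $x$-variables such that $\Lambda\cup\xi_0\vdash_1\bot$ for every
assignment $\xi_0$ to $x$-variables which assigns all of $Y$ and falsifies
$(C_{|\theta})^x$.
\end{lem}

\begin{proof}
Let $Y$ consist of the $x$-variables in $\theta(W)$, together with an
$x$-variable occurring in $\theta(\tau(r_j))$ for the largest number of indices
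$j$. Suppose the conclusion fails, so that some $\xi_0$ extends to an assignment
$\xi$ to $x$-variables which is stable for $\Lambda$. We show that $\rho$ lies in
one of $O(n2^n)$ events. Each event depends only on the inference and has
probability at most $(3/4)^\ell$. Stability gives:
\begin{quote}
$(*)$ No clause of $G_{|\theta\circ\tau}$ is falsified by a consistent extension
of $\beta$ together with an extension of $\xi$ by at most one variable.
\end{quote}
The \emph{old value} of a literal $v$ is $\xi(\theta(v))$, and its \emph{new
value} is $\xi(\theta(\tau(v)))$. Each is a constant, an $r$-literal or an
$x$-literal left unassigned by $\xi$. A value is \emph{determined} if it is a
constant or an $r$-literal for which $\beta$ forces a value. We then identify it
with that constant. Both values of every variable in $V$ are determined.

\emph{Step 1: the $r$-variables do not change.} Let $A$ be the set of $r_j$ whose
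new value is not an $x$-literal. By the choice of $Y$, $|A|\ge m/n=\eta m$. If an
equation had exactly two variables in $A$, we could extend $\beta$ to their new
values and then set one $x$-variable so as to violate its image, contradicting
$(*)$. So by (d), $A$ contains every $r$-variable. Let $\sigma(r_j)$ be the new
value of $r_j$. By $(*)$, $\sigma(e)\equiv_\beta0$ for every $e\in H$. By
Lemma~\ref{lem:rigid}, each variable in $\dom(\beta)$ has a determined new value,
equal to its old value.

\emph{Step 2: $g$ or an $x$-variable changes.} Suppose the inputs of a gate have
determined new values. By $(*)$, the new value of its output is then determined
and is the conjunction of these. By the definition of $\theta$, the same is true
of old values.

The literals $p_1,p_2$ have old value $0$, and one of them has new value $1$. By
Step~1 its variable is not an $r$-variable. If it is the output of a gate, then
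all inputs of that gate are in $V$ or $R$, so one of the inputs in $V$ changes
value. Hence either $g$ has new value $0$, or $g$ has new value $1$ and an
$x$-variable in $V$ changes value.

\emph{Step 3: $g$ has new value $1$.} Then some $x$-literal $p$ has old value $0$
and new value $1$. By Step~2, each $z_{p,s}$ has the determined new value
$\rho(a_{p,s})\rho(b_{p,s})$. Extend $\xi$ to a total assignment $\xi^*$ to
$x_1,\dots,x_n$. As a function of $\rho$, the expression
$t_s=\xi^*(\theta(\tau(z_{p,s})))$ is a constant, an $r$-literal, or a possibly
negated product $a_{q,s'}b_{q,s'}$ with $\xi^*(q)=1$. In the last case $q\ne p$.
The form of $t_s$ depends only on $\tau$ and $\xi^*$. Also
$\beta=\rho\cup\delta$, where $\delta$ falsifies $C^r$ and assigns the
$r$-variables in $W$. So $\rho$ lies in an event of Lemma~\ref{lem:products}.
There are at most $2^n\cdot2n\cdot2^{12}$ choices of $\xi^*$, $p$ and $\delta$.

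\emph{Step 4: $g$ has new value $0$.} If $G=G_3$, this contradicts $(*)$.

If $G=G_2$, then each $y_s$ has new value $\rho(c_s)$. But $\tau$ is a partial
assignment, so $\tau(y_s)\in\{0,1,y_s\}$. Thus the new value of $y_s$ is a
constant depending only on $\tau$. The coins for $c_1,\dots,c_\ell$ match these
constants with probability $2^{-\ell}$.

If $G=G_1$, let $p$ be whichever of $x_1,\ol{x_1}$ is true under $\xi$. Then
$z_{p,s}$ has old value $\rho(a_{p,s})\rho(b_{p,s})$ and new value $0$. If
$z_{p,s}$ occurs in $C$, its old value is the one given by $\ol C$. If not, then
$\tau$ leaves it alone, since $\dom(\tau)=\var(C)$, so its old value is $0$. Hence
all $\ell$ products equal constants depending only on $C$ and $p$. For each of
the two choices of $p$, this has probability at most $(3/4)^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guard}(i)]
Let $\Gamma_0,\dots,\Gamma_S$ be the refutation of $\Gamma\cup G$. We have
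$S\le2^n$, $m/\Delta^{602}>n$ and $4(3/4)^{10}<1$. So by
Lemmas~\ref{lem:wide} and~\ref{lem:step} we can fix $\rho$ which satisfies all
wide clauses in the refutation, and for which the conclusion of
Lemma~\ref{lem:step} holds at every redundancy inference adding a clause that is
not wide.

Let $\Sigma_i=(\Gamma_i)_{|\theta}$. Then $\Sigma_0^x=\Gamma$ and
$\bot\in\Sigma_S^x$. It is enough to derive $\Sigma_{i+1}^x$ from $\Sigma_i^x$ in
$n^{O(1)}$ resolution steps. Let $C$ be the clause added to $\Gamma_i$. We may
assume that $\theta\nvDash C$ and that $C_{|\theta}$ is live, so $C$ is not wide.
We must derive $C'=(C_{|\theta})^x$. If $\Gamma_i\vdash_1C$, then
$\Sigma_i^x\vdash_1C'$ by Fact~\ref{fact:up} and Lemma~\ref{lem:prop}.

Otherwise $C$ is added with a witness $\tau$. By Lemma~\ref{lem:extend} there is
a suitable $\beta$. Consider a clause $E^x\in\Lambda$ such that $C'\cup E^x$ is
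not tautological, where $E=D_{|\theta\circ\tau}$ for a clause
$D\in G\subseteq\Gamma_i$. Applying Fact~\ref{fact:up} to~\eqref{eq:SR} gives
\[
\Sigma_i\cup\ol{C_{|\theta}}\cup\ol E\vdash_1\bot .
\]
A small extension of $\rho$ falsifies both $C^r$ and $E^r$. So
$\Sigma_i^x\vdash_1C'\vee E^x$ by Lemma~\ref{lem:prop}. We derive these clauses,
of which there are at most $|G|$. By Lemma~\ref{lem:step}, unit propagation on
them refutes every assignment to $Y\cup\var(C')$ which falsifies $C'$. We derive
the at most $2^{13}$ clauses negating these assignments, and resolve on $Y$ to
obtain $C'$.
\end{proof}

\subsection{Separations}

\begin{cor}\label{cor:sep}
Each of $\nnv{SPR}$, $\nnv{PR}$ and $\nnv{SR}$ is exponentially weaker than the
next system in the list $\nnv{SPR}$, $\nnv{PR}$, $\nnv{SR}$, $\nnv{DRAT}$. That
is, there are formulas of size $N$ with polynomial size refutations in the
stronger system which require size $2^{N^{\Omega(1)}}$ in the weaker one.
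\end{cor}

\begin{proof}
The pigeonhole principle with $k$ holes has ER refutations of size
$k^{O(1)}$~\cite{Coo76} and requires resolution refutations of size
$2^{\Omega(k)}$~\cite{Hak85}. Apply Theorem~\ref{thm:guard} to it, with
$n=k^{O(1)}$ the number of variables in the ER refutation.
\end{proof}

Buss and Thapen \cite[Section~3.2]{BT21} simulate $\nnv{PR}$ by $\nnv{SPR}$ at a
cost exponential in the discrepancy $|\dom(\tau)\setminus\dom(\alpha)|$. Our
$\nnv{PR}$ refutation uses only one inference that is not RAT or unit
propagation. So this cost cannot be made polynomial, even for one inference.

Call a proof system \emph{monotone} if adding clauses to a formula increases the
size of its shortest refutation at most polynomially. By
\cite[Theorem~2.4]{BT21}, a system which is closed under restrictions and
simulates $\nnv{BC}$ must simulate ER. The next corollary is a counterpart in the
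other direction.

\begin{cor}
Every monotone proof system simulated by $\nnv{SR}$ is simulated by resolution.
In particular, $\nnv{SR}$ does not simulate Frege, bounded depth Frege,
$\mathrm{Res}(2)$ or cutting planes.
\end{cor}

\begin{proof}
If $\Gamma$ has a short refutation in the monotone system, then so does
$\Gamma\cup G_3$. Hence $\Gamma\cup G_3$ has a short $\nnv{SR}$ refutation, and
Theorem~\ref{thm:guard} applies. The systems listed are monotone, and resolution
simulates none of them \cite{Hak85,CCT87,SBI04}.
\end{proof}

A system is \emph{automatable} if refutations can be found in time polynomial in
the sizes of the formula and of its shortest refutation.

\begin{cor}
None of $\nnv{BC}$, $\nnv{RAT}$, $\nnv{SPR}$, $\nnv{PR}$ and $\nnv{SR}$ is
automatable unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{cor}

\begin{proof}
Atserias and M\"uller~\cite{AM20} give a constant $c$ and a polynomial time map
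from 3-CNFs $F$ to sets of clauses $\Gamma_F$ with the following property, where
$n$ is the size of $\Gamma_F$. If $F$ is satisfiable, then $\Gamma_F$ has a
resolution refutation of size $n^c$. Otherwise it has none of size below
$2^{n^{1/c}}$. In the first case $\Gamma_F\cup G_3$ has a polynomial size
refutation in all five systems. In the second, by Theorem~\ref{thm:guard}, it has
such a refutation in none of them. So an automating algorithm, given $G_3$ as
advice, decides whether $F$ is satisfiable.
\end{proof}

\section{Open problems}

The main remaining question is whether $\nnv{DSR}$, or equivalently $\nnv{DRAT}$,
simulates ER. Our argument needs most initial clauses to stay in place, and with
unrestricted deletion no superpolynomial lower bound is known. Neither of our
constructions can supply one as it stands, since a guard can be deleted and
parity constraints become easy.

Corollary~\ref{cor:xor} does not cover uniformly random 3-XOR of constant
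density. Such a system has a linear number of variables of very low degree, and
Lemma~\ref{lem:props}(d) fails for it. We also leave open whether the graph
pigeonhole and even colouring principles, the other candidates in~\cite{BT21},
have short $\nnv{SPR}$ or $\nnv{SR}$ refutations.

Finally, our formulas are obtained probabilistically. A polynomial time
construction of systems with the properties in Lemma~\ref{lem:props} would give
explicit hard formulas, and would weaken the assumption in the last corollary to
$\mathrm P\ne\mathrm{NP}$.

\end{document}
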